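\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{alg}[thm]{Algorithm}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cI}{\mathcal I}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\Bin}{\operatorname{Binom}}
\newcommand{\op}{o_{\PP}}
\newcommand{\Op}{O_{\PP}}
\newcommand{\lf}{\lfloor}
\newcommand{\rf}{\rfloor}

\title{The scaling limit of critical random intersection graphs\\ by counting paths}
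\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Wang's theorem on the Gromov--Hausdorff--Prokhorov scaling limit of random intersection graphs in the critical window. One argument covers all three clustering regimes. Its main step is a first moment bound, which shows that a law of large numbers holds simultaneously along all long paths of the underlying bipartite graph. This makes the height process of a depth-first exploration asymptotically proportional to the size of its stack. No change of measure and no limit theorem for random trees or graphs is needed.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Background}
\label{sec:background}

Let $\cV$ be a set of $n$ \emph{individuals} and $\cU$ a set of $m$ \emph{communities}. The bipartite graph $B=B(n,m,p)$ contains each pair in $\cV\times\cU$ as an edge with probability $p$, independently. The \emph{random intersection graph} $G(n,m,p)$ of Karo\'nski, Scheinerman and Singer-Cohen~\cite{KSS} has vertex set $\cV$, and joins two individuals when they have a common neighbour in $B$. Its components are therefore the traces on $\cV$ of the components of $B$, and its graph distance is half the graph distance $d_B$ of $B$.

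Wang~\cite{Wang} found the scaling limit of the large components of $G(n,m,p)$, seen as measured metric spaces, throughout the critical window. The main difficulty is the height process of a depth-first spanning forest. The depth-first walk converges by a martingale argument, but the height is not a continuous functional of the walk. Wang resolves this by a change of measure to a Bienaym\'e forest, following Conchon-Kerjan and Goldschmidt~\cite{CG}.

We resolve it by a union bound. The size of the stack at a vertex is essentially the number of individuals branching off to one side of its ancestral line. Along a \emph{fixed} path with $2\ell$ edges, this number is close to a constant times $\ell$, except with probability exponentially small in $\ell$. At criticality, the expected number of such paths grows subexponentially in $\ell$. So the estimate holds for all long paths at once, and the law of the forest never has to be described.

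Sections~\ref{sec:regimes} and~\ref{sec:ER} recall the parameter ranges and the Erd\H{o}s--R\'enyi limit. Section~\ref{sec:results} states the results and compares the proof with earlier work. Section~\ref{sec:proof} contains the proof.

\subsection{Phase transition and clustering regimes}
\label{sec:regimes}

The phase transition of $G(n,m,p)$ occurs at $nmp^2=1$; see~\cite{Beh}. Fix $\lambda\in\mathbb R$ and let $n,m\to\infty$. The critical windows for light, moderate and heavy clustering are, respectively,
\begin{align}
&m/n\to\infty, && p=(1+\lambda n^{-1/3})/\sqrt{nm}; \tag{L}\label{L}\\
&m/n\to\theta\in(0,\infty), && p=(1+\lambda n^{-1/3})/\sqrt{nm}; \tag{M}\label{M}\\
&m/n\to0, && p=(1+\lambda m^{-1/3})/\sqrt{nm}. \tag{H}\label{H}
\end{align}
In~\cite{Wang}, condition~\eqref{M} also includes the rate $m/n-\theta=o(n^{-1/3})$, which we do not need. We treat~\eqref{L} as the case $\theta=\infty$ of~\eqref{M}, and set
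\[
\beta=\theta^{-1/2}\in[0,\infty),\qquad \sigma^2=1+\beta,\qquad \nu_n=n^{1/6}m^{1/2}.
\]
Under either~\eqref{L} or~\eqref{M},
\begin{equation}
\label{eq:param}
nmp^2=1+2\lambda n^{-1/3}+O(n^{-2/3}),\qquad np\to\beta,\qquad \liminf mp>0,\qquad \nu_n\sim n^{2/3}mp.
\end{equation}

\subsection{The continuum Erd\H{o}s--R\'enyi graph}
\label{sec:ER}

Consider the Erd\H{o}s--R\'enyi graph on $n$ vertices with edge probability $(1+2\lambda n^{-1/3})/n$. Aldous~\cite{Al} described the limit of its component sizes through the excursions of a Brownian motion with parabolic drift. Addario-Berry, Broutin and Goldschmidt~\cite{ABG} showed that the components themselves converge, once distances are multiplied by $n^{-1/3}$. With mass $n^{-2/3}$ on each vertex, the limit is a sequence $\cG^{\mathrm{ER}}(\lambda)$ of compact measured metric spaces. It is the member $\theta=\infty$ of the family $\cG(\lambda,\theta)$ constructed in Section~\ref{sec:limit}. For finite $\theta$, this family is denoted by $\cG^{\mathrm{RIG}}(\lambda,\theta)$ in~\cite{Wang}.

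\section{Main results}
\label{sec:results}

Let $G_i$ be the $i$-th largest component of $G(n,m,p)$, with ties broken arbitrarily. Write $d_G$ for the graph distance and $\#$ for counting measure. Sequences of spaces converge in distribution for the product of Gromov--Hausdorff--Prokhorov (GHP) topologies. Finite sequences are padded with one-point spaces of mass zero. The following three statements are Theorems 2.1--2.3 of~\cite{Wang}.

\begin{thm}[Moderate clustering]
\label{thm:M}
If~\eqref{M} holds, then
\[
\big(G_i,\ n^{-1/3}d_G,\ n^{-2/3}\#\big)_{i\ge1}\Longrightarrow\cG(\lambda,\theta).
\]
\end{thm}

\begin{thm}[Light clustering]
\label{thm:L}
If~\eqref{L} holds, then
\[
\big(G_i,\ n^{-1/3}d_G,\ n^{-2/3}\#\big)_{i\ge1}\Longrightarrow\cG^{\mathrm{ER}}(\lambda).
\]
\end{thm}

\begin{thm}[Heavy clustering]
\label{thm:H}
If~\eqref{H} holds, then
\[
\big(G_i,\ m^{-1/3}d_G,\ m^{-1/6}n^{-1/2}\#\big)_{i\ge1}\Longrightarrow\cG^{\mathrm{ER}}(\lambda).
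\]
\end{thm}

All three come from one statement about the two sides of $B$. For a component $C$ of $B$, put
\[
C^{\cV}=\big(C\cap\cV,\ \tfrac12n^{-1/3}d_B,\ n^{-2/3}\#\big),\qquad
C^{\cU}=\big(C\cap\cU,\ \tfrac12n^{-1/3}d_B,\ \nu_n^{-1}\#\big).
\]

\begin{thm}[The two sides of the bipartite graph]
\label{thm:main}
Assume~\eqref{L} or~\eqref{M}, and let $\cX$ be either $\cV$ or $\cU$. The spaces $C^{\cX}$, listed in decreasing order of total mass, converge in distribution to $\cG(\lambda,\theta)$.
\end{thm}

Theorems~\ref{thm:M} and~\ref{thm:L} are the case $\cX=\cV$. Exchanging $n$ and $m$ turns~\eqref{H} into~\eqref{L} and individuals into communities, so Theorem~\ref{thm:H} is the case $\cX=\cU$, $\theta=\infty$. From now on we assume~\eqref{L} or~\eqref{M}.

\subsection{Convergence of the graph exploration processes}
\label{sec:exploration}

Give the pairs $(w,u)\in\cV\times\cU$ independent uniform marks $\tau(w,u)\in[0,1]$, and realise $B$ as the set of pairs with mark at most $p$. The marks also decide the order of exploration. The algorithm below keeps a stack of individuals, initially empty. An individual is \emph{unseen} until it is pushed on the stack, and a community is unseen until it is opened.

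\begin{alg}[Depth-first exploration]
\label{alg}
For $k=0,1,\dots,n-1$, step $k$ is as follows.
\begin{enumerate}
\item If the stack is empty, push the unseen individual with the smallest label and call it a root.
\item Pop the top individual and call it $v_k$.
\item Open the unseen communities $u$ adjacent to $v_k$ one at a time, in increasing order of $\tau(v_k,u)$. To open $u$, push the unseen individuals $w$ adjacent to $u$, in increasing order of $\tau(w,u)$.
\end{enumerate}
\end{alg}

The edges $v_ku$ and $uw$ used in item 3 form a rooted forest $F$. Its trees span the components of $B$, apart from the isolated communities. The other edges of $B$ are called \emph{surplus edges}.

Let $X_k$ be the number of communities opened at step $k$, and $\xi_k$ the number of individuals pushed while opening them. Let $2H_k$ be the depth of $v_k$ in $F$, and let $Z_k$ be the size of the stack just after $v_k$ is popped. Finally, set
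\[
S_k=\sum_{j<k}(\xi_j-1),\qquad R_k=\sum_{j<k}X_j .
\]
All these processes are kept constant after their last index.

\begin{prop}[Convergence of the exploration]
\label{prop:exploration}
Let $W$ be a standard Brownian motion, and define
\[
\cS_t=\sigma W_t+2\lambda t-\tfrac12\sigma^2t^2,\qquad
\cI_t=\min_{s\le t}\cS_s,\qquad \cZ=\cS-\cI,\qquad \cH=\frac{2}{\sigma^2}\,\cZ .
\]
Then, for the topology of uniform convergence on compact sets,
\[
\Big(\frac{R_{\lf tn^{2/3}\rf}}{\nu_n},\ \frac{S_{\lf tn^{2/3}\rf}}{n^{1/3}},\ \frac{Z_{\lf tn^{2/3}\rf}}{n^{1/3}},\ \frac{H_{\lf tn^{2/3}\rf}}{n^{1/3}}\Big)_{t\ge0}
\Longrightarrow (t,\cS_t,\cZ_t,\cH_t)_{t\ge0}.
\]
\end{prop}

\subsection{Construction of the limit graphs}
\label{sec:limit}

We use two almost sure properties of $\cS$.
\begin{itemize}
\item[(P1)] We have $\cI_t\to-\infty$. The excursion intervals of $\cZ$ away from $0$ are exactly the interiors of the maximal nontrivial intervals on which $\cI$ is constant.
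\item[(P2)] The excursion intervals can be listed as $(a_i,b_i)$, $i\ge1$, with strictly decreasing lengths $\zeta_i=b_i-a_i$.
\end{itemize}
Aldous~\cite[Lemma 25]{Al} proved that the excursion lengths are almost surely square summable when $\sigma=1$, and Brownian scaling extends this to all $\sigma$. The divergence of $\cI$ is clear. The remaining assertions are standard for Brownian motion, and pass to $\cS$ by absolute continuity on bounded time intervals.

Let $\cP$ be a Poisson process of unit intensity on $[0,\infty)^2$, independent of $\cS$. Fix $i$. For $s\le t$ in $[a_i,b_i]$, put
\[
d_{\cH}(s,t)=d_{\cH}(t,s)=\cH_s+\cH_t-2\min_{[s,t]}\cH .
\]
This is the pseudo-distance of the real tree coded by the $i$-th excursion of $\cH$. The region
\[
A_i=\{(x,y):a_i\le x\le b_i,\ 0\le y\le\cZ_x\}
\]
contains finitely many atoms of $\cP$, and almost surely none lies on its boundary. Each such atom $(x,y)$ defines a \emph{shortcut} $\{x,x'\}$, where $x'=\inf\{t\ge x:\cZ_t=y\}$. Set
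\begin{equation}
\label{eq:D}
D_i(s,t)=\min\sum_{j=0}^{J}d_{\cH}(s_j,t_j).
\end{equation}
The minimum is over $J\ge0$ and all sequences with $s_0=s$ and $t_J=t$ such that the pairs $\{t_{j-1},s_j\}$, $1\le j\le J$, are distinct shortcuts. Allowing repeated shortcuts would not lower the minimum, so $D_i$ is a pseudo-distance. Let $\cC_i$ be the quotient of $[a_i,b_i]$ by $\{D_i=0\}$, with the distance $D_i$ and the image of Lebesgue measure. Then $\cG(\lambda,\theta)=(\cC_i)_{i\ge1}$.

This agrees in law with the construction in~\cite[Section 2.3]{Wang}. There, $x$ is glued to the last earlier time at which $\cZ$ equals $\cZ_x-y$. The reflection $y\mapsto\cZ_x-y$ preserves the law of $\cP$ under the graph of $\cZ$. Moreover, for a level below $\cZ_x$, its last visit before $x$ and its first visit after $x$ are at $d_{\cH}$-distance zero.

\subsection{Discussion}
\label{sec:discussion}

\paragraph{Comparison with the original proof.}
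The proof in~\cite{Wang} first replaces the binomial increments by Poisson ones and then changes measure to a walk with independent increments. It applies the invariance principle of Duquesne and Le Gall~\cite{DLG}, after checking an extinction condition with a criterion from~\cite{BDW}. It then proves convergence and uniform integrability of the densities, separately under~\eqref{L} and~\eqref{M}. Here, Lemmas~\ref{lem:paths} and~\ref{lem:stack} replace all of these steps. A second path count, Lemma~\ref{lem:late}, replaces the theory of size-biased point processes. It applies to both sides of $B$, so heavy clustering needs no argument of its own. The further theorems of~\cite{Wang} on triangle counts are not considered here.

\paragraph{Ideas taken from earlier work.}
The martingale analysis of the walk is Aldous's method~\cite{Al}. Exploring $B$ two levels at a time from its smaller side is due to Federico~\cite{Fed}, who obtained the component sizes for $m=n^\alpha$ with $\alpha\neq1$. A depth-first version appears in~\cite{Wang}. Coding surplus edges by a binomial point set under the walk, and gluing them in the limit, comes from~\cite{ABG}. Discarding the late components because the unexplored graph is subcritical is a standard device.

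The closest precedent for our main step is the theorem of Marckert and Mokkadem~\cite{MM} that the height process and the depth-first walk of a Bienaym\'e tree are asymptotically proportional. See~\cite{CKM} for a version in random environment. What we add is a proof of this proportionality inside the graph itself, through a quantity defined for every path without reference to the exploration.

\paragraph{Other approaches.}
The universality theorem of Bhamidi, Broutin, Sen and Wang~\cite{BBSW} gives metric limits for several models. As noted in~\cite{Fed}, its application to block models requires positive edge probabilities between all types, which excludes $B$. The enumerative method of Hu and Sun~\cite{HS} allows irreducible kernels, and describes component sizes and surpluses but not distances.

\section{Proof of the main results}
\label{sec:proof}

Section~\ref{sec:prelim} records the structure of the exploration. Sections~\ref{sec:walk} and~\ref{sec:height} prove Proposition~\ref{prop:exploration}, and Section~\ref{sec:ghp} deduces Theorem~\ref{thm:main}. The two limit tools used in Sections~\ref{sec:walk} and~\ref{sec:height} are stated in Appendix~\ref{app}. In those two sections, $T>0$ is fixed and $N=\lf Tn^{2/3}\rf$.

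\subsection{Preliminaries on the exploration}
\label{sec:prelim}

\paragraph{The walk.}
We have $Z_0=0$ and $Z_{k+1}=(Z_k+\xi_k-1)_+$. Hence
\begin{equation}
\label{eq:reflect}
Z_k=S_k-\min_{j\le k}S_j .
\end{equation}
For $k\ge1$, the running minimum decreases at time $k$ exactly when $v_k$ is a root. So each tree is explored during a maximal interval of steps on which the running minimum is constant.

\paragraph{Distances in the forest.}
Call the grandparent in $F$ of an individual its predecessor. Then $v_0,v_1,\dots$ is a depth-first ordering of the resulting forest on $\cV$, and $H_k$ is the generation of $v_k$. If $j\le k$ and $v_j,v_k$ are in the same tree, their last common ancestor in this forest has generation $\min_{j\le i\le k}H_i$ or one less. Thus
\begin{equation}
\label{eq:treedist}
\Big|\tfrac12d_F(v_j,v_k)-\big(H_j+H_k-2\min_{j\le i\le k}H_i\big)\Big|\le2 .
\end{equation}

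\paragraph{The increments.}
The algorithm examines a pair $(w,u)$ if $w$ is popped while $u$ is unseen, or if $u$ is opened while $w$ is unseen. No pair is examined twice, and an examined pair is an edge of $B$ only if it is an edge of $F$. Just after $v_k$ is popped, there are $n_k=n-k-1-Z_k$ unseen individuals and $m_k=m-R_k$ unseen communities. Given the history up to that moment,
\begin{equation}
\label{eq:law}
X_k\sim\Bin(m_k,p),\qquad\text{and given also $X_k$,}\quad \xi_k\sim\Bin\big(n_k,\,1-(1-p)^{X_k}\big).
\end{equation}
We write $\EE_k$ for expectation given this history.

\paragraph{The surplus edges.}
The pairs never examined are the pairs $(w,u)$ such that $w$ is already on the stack when $u$ is opened. Given the whole exploration, they are edges independently with probability $p$. After enlarging the probability space, we may therefore take an array $(\eta_{r,l})_{r,l\ge1}$ of independent Bernoulli$(p)$ variables, independent of the exploration, with the following property:
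\begin{equation}
\label{eq:surplus}
\parbox{0.85\textwidth}{when the $r$-th community is opened, the $l$-th individual from the bottom of the stack, if there is one, is adjacent to it exactly when $\eta_{r,l}=1$.}
\end{equation}
If this opening occurs at step $k$, the stack then has size between $Z_k$ and $Z_k+\xi_k\le Z_{k+1}+1$.

Let $P_n$ be the point process of the $(r/\nu_n,\,l/n^{1/3})$ with $\eta_{r,l}=1$. The cells of this grid have vanishing diameter, and area $(nm)^{-1/2}\sim p$. By the Poisson limit for rare independent events,
\begin{equation}
\label{eq:poisson}
P_n\Longrightarrow\cP\quad\text{in the vague topology.}
\end{equation}

\subsection{Convergence of the depth-first walk}
\label{sec:walk}

\begin{lem}
\label{lem:walk}
The first three coordinates in Proposition~\ref{prop:exploration} converge as stated. Moreover, $\Delta:=\max_k\xi_k$ is at most $2\log n$ with probability tending to one.
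\end{lem}

\begin{proof}
The process $R_k-\sum_{j<k}(m-R_j)p$ is a martingale whose variance at time $N$ is at most $Nmp=o(\nu_n^2)$. Also, $\sum_{j<N}R_jp$ has mean at most $Np\cdot Nmp=o(\nu_n)$. Doob's inequality gives
\begin{equation}
\label{eq:R}
\max_{k\le N}|R_k-kmp|=\op(\nu_n),
\end{equation}
which proves the convergence of the first coordinate.

Put $q=1-(1-p)^{X_k}$. Then $q\le pX_k$, $q=pX_k+O(p^2X_k^2)$ and $q^2=p^2X_k^2+O(p^3X_k^3)$. As $mp$ is bounded below, $\EE_k[X_k^j]=O((mp)^j)$ for $j=2,3$. From~\eqref{eq:param} and~\eqref{eq:law} we get, with deterministic bounds uniform in $k$,
\begin{align}
\EE_k[\xi_k]&=n_k\EE_k[q]=n_km_kp^2+O(1/n),\label{eq:m1}\\
\EE_k[\xi_k(\xi_k-1)]&=n_k(n_k-1)\EE_k[q^2]=(n_km_kp^2)^2+n_kp\cdot n_km_kp^2+O(1/n),\label{eq:m2}\\
\EE_k[e^{\xi_k}]&\le\EE_k[e^{2npX_k}]\le\exp\big(mp(e^{2np}-1)\big)=O(1).\label{eq:exp}
\end{align}
The bound on $\Delta$ follows from~\eqref{eq:exp} and a union bound.

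By~\eqref{eq:exp}, the martingale $M_k=\sum_{j<k}(\xi_j-\EE_j[\xi_j])$ has increments with bounded conditional fourth moments. In particular, $\max_{k\le N}|M_k|=\Op(n^{1/3})$. Each drift term $\EE_j[\xi_j]-1$ is bounded above by $nmp^2-1=O(n^{-1/3})$. Since $Z_k=\max_{j\le k}(S_k-S_j)$, it follows that
\begin{equation}
\label{eq:Ztight}
\max_{k\le N}Z_k=\Op(n^{1/3}).
\end{equation}
By~\eqref{eq:R}, we have $R_k/m=\beta k/n+\op(n^{-1/3})$ uniformly in $k\le N$. Hence, with the same uniformity,
\[
n_km_kp^2=nmp^2\Big(1-\frac{k+1+Z_k}{n}\Big)\Big(1-\frac{R_k}{m}\Big)
=1+2\lambda n^{-1/3}-\sigma^2\frac kn+\op(n^{-1/3}).
\]
Summing~\eqref{eq:m1} shows that $n^{-1/3}(S-M)_{\lf tn^{2/3}\rf}$ converges in probability to $2\lambda t-\sigma^2t^2/2$, uniformly on $[0,T]$. By~\eqref{eq:m1} and~\eqref{eq:m2}, the conditional variance of $\xi_k$ is $1+\beta+\op(1)$, uniformly in $k\le N$. Theorem~\ref{thm:clt} now gives $n^{-1/3}M_{\lf tn^{2/3}\rf}\Rightarrow\sigma W_t$ as processes. This proves the convergence of $S$, and that of $Z$ follows from~\eqref{eq:reflect}.
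\end{proof}

\subsection{Convergence of the height process}
\label{sec:height}

An \emph{$\ell$-path} is a sequence $\gamma=(x_0,u_1,x_1,\dots,u_\ell,x_\ell)$ of distinct vertices, with $x_i\in\cV$ and $u_i\in\cU$. We write $\gamma\subset B$ if its $2\ell$ consecutive pairs are edges. Define
\begin{align*}
\Gamma(\gamma)&=\{u\in\cU\setminus\gamma:\ \tau(x_{i-1},u)<\tau(x_{i-1},u_i)\text{ for some }1\le i\le\ell\},\\
\Lambda(\gamma)&=\{w\in\cV\setminus\gamma:\ \tau(w,u_i)<\tau(x_i,u_i)\text{ for some }1\le i\le\ell,\\
&\hspace{6.4em}\text{or }\tau(w,u)\le p\text{ for some }u\in\Gamma(\gamma)\}.
\end{align*}
These sets depend only on $\gamma$ and the marks. The set $\Lambda(\gamma)$ consists of the individuals that would be left on the stack if the algorithm ran down $\gamma$ and met no cycles.

\begin{lem}[Law of large numbers along all paths]
\label{lem:paths}
Let $\varepsilon>0$. With probability tending to one, every $\ell$-path $\gamma\subset B$ with $n^{1/4}\le\ell\le n^{3/4}$ satisfies
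\[
\big|\#\Lambda(\gamma)-\tfrac12\sigma^2\ell\big|\le\varepsilon\ell .
\]
\end{lem}

\begin{proof}
Choose $0<\delta<1/10$ with $5\delta\sigma^2/2\le\varepsilon$. Fix an $\ell$-path $\gamma$ with $\ell$ in the given range, and condition on $\gamma\subset B$. The marks $t_i=\tau(x_{i-1},u_i)$ and $s_i=\tau(x_i,u_i)$ are then independent and uniform on $[0,p]$, and the other marks keep their law. Note that $\ell=o(n)$, $\ell=o(m)$ and $p\ell\to0$.

We reveal the marks in three rounds, applying the Chernoff bound~\eqref{eq:chernoff} in each. Given that the earlier conclusions hold, the conclusion of a round fails with probability at most $4e^{-c\ell}$. Here $c>0$ does not depend on $n$, $\ell$ or $\gamma$, and $n$ is large.

\emph{Round 1: the marks on the path.} Both $\sum t_i$ and $\sum s_i$ are within a factor $1\pm\delta$ of $p\ell/2$.

\emph{Round 2: the marks between individuals on $\gamma$ and communities off $\gamma$.} Conditionally,
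\[
\#\Gamma(\gamma)\sim\Bin\Big(m-\ell,\ 1-\prod_i(1-t_i)\Big).
\]
The mean is $(1+o(1))\,m\sum t_i$, which is at least a constant times $\ell$ because $\liminf mp>0$. So $\#\Gamma(\gamma)$ is within a factor $1\pm3\delta$ of $mp\ell/2$.

\emph{Round 3: the marks at individuals off $\gamma$.} Conditionally,
\[
\#\Lambda(\gamma)\sim\Bin\Big(n-\ell-1,\ 1-(1-p)^{\#\Gamma(\gamma)}\prod_i(1-s_i)\Big).
\]
Since $p\,\#\Gamma(\gamma)+\sum s_i=O(\ell/n)$, the mean is $(1+o(1))\,n\big(p\,\#\Gamma(\gamma)+\sum s_i\big)$. Also $nmp^2+np\to\sigma^2$. So $\#\Lambda(\gamma)$ is within a factor $1\pm5\delta$ of $\sigma^2\ell/2$, and $\gamma$ satisfies the claimed bound.

There are at most $n^{\ell+1}m^\ell$ different $\ell$-paths, and each lies in $B$ with probability $p^{2\ell}$. For large $n$ we have $nmp^2\le e^{c/2}$. The expected number of paths in $B$ violating the bound is therefore at most
\[
\sum_{\ell\ge n^{1/4}}n\,(nmp^2)^\ell\cdot12e^{-c\ell}\le12n\sum_{\ell\ge n^{1/4}}e^{-c\ell/2}\longrightarrow0.\qedhere
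\]
\end{proof}

Let $\gamma_k$ be the path in $F$ leading to $v_k$ from the root of its tree. It is an $H_k$-path. Let $Q$ be the number of surplus edges whose community is opened before step $N$.

\begin{lem}[The stack and the ancestral line]
\label{lem:stack}
For every $k\le N$,
\[
Z_k\le\Delta H_k\qquad\text{and}\qquad 0\le\#\Lambda(\gamma_k)-Z_k\le(\Delta+2)Q .
\]
\end{lem}

\begin{proof}
Write $\gamma_k=(x_0,u_1,\dots,x_\ell)$. The stack is last-in, first-out. So, just after $v_k=x_\ell$ is popped, it consists of the individuals pushed \emph{before} $x_i$ during the step that explored $x_{i-1}$, for $1\le i\le\ell$. This gives $Z_k\le\Delta H_k$. By the order used in Algorithm~\ref{alg}, these individuals are:
\begin{itemize}
\item the children $w$ of $u_i$ in $F$ with $\tau(w,u_i)<\tau(x_i,u_i)$;
\item the children of those children $u$ of $x_{i-1}$ in $F$ for which $\tau(x_{i-1},u)<\tau(x_{i-1},u_i)$.
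\end{itemize}
All of them belong to $\Lambda(\gamma_k)$.

Conversely, the definition of $\Lambda(\gamma_k)$ joins each of its elements $w$ to $\gamma_k$ by a route $u_iw$ or $x_{i-1}uw$ in $B$. Suppose that the route lies in $F$. It then leads away from the root, because $\gamma_k$ contains all ancestors of its own vertices. So $w$ is in the list above.

Otherwise the route contains a surplus edge. The community on the route is adjacent to $x_{i-1}$, so it was opened before step $k$, and this edge is counted by $Q$. Either $w$ is an endpoint of that edge, or $w$ is one of the at most $\Delta+1$ neighbours in $F$ of its community. Each surplus edge thus accounts for at most $\Delta+2$ individuals.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exploration}]
By~\eqref{eq:surplus}, the conditional mean of $Q$ given the exploration is at most $pR_N(1+\max_{k\le N}Z_k)$. This is $\Op(1)$ by~\eqref{eq:R} and~\eqref{eq:Ztight}, so $Q=\Op(1)$.

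Fix $\varepsilon\in(0,1/4)$. For $k\le N$ and large $n$, we have $H_k\le k\le n^{3/4}$. When $H_k\ge n^{1/4}$, apply Lemmas~\ref{lem:paths} and~\ref{lem:stack} to $\gamma_k$. When $H_k<n^{1/4}$, use $Z_k\le\Delta H_k$. With probability tending to one, we obtain
\[
\big|Z_k-\tfrac12\sigma^2H_k\big|\le\varepsilon H_k+n^{1/4}\log^2n\qquad\text{for all }k\le N .
\]
Since $\sigma^2\ge1$, this and~\eqref{eq:Ztight} give $\max_{k\le N}H_k=\Op(n^{1/3})$. As $\varepsilon$ is arbitrary,
\[
\max_{k\le N}\big|Z_k-\tfrac12\sigma^2H_k\big|=\op(n^{1/3}).
\]
Lemma~\ref{lem:walk} completes the proof.
\end{proof}

\subsection{Gromov--Hausdorff--Prokhorov convergence of the components}
\label{sec:ghp}

Fix $\cX\in\{\cV,\cU\}$. By the \emph{mass} of a component $C$ we mean the total mass of $C^{\cX}$. Call $C$ \emph{$T$-late} if none of its individuals is popped before step $Tn^{2/3}$.

\begin{lem}[Late components are small]
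\label{lem:late}
Let $T>4|\lambda|$ and $\delta>0$. For large $n$, the probability that some $T$-late component has mass greater than $\delta$ is at most $2/(T\delta^2)$.
\end{lem}

\begin{proof}
Stop the algorithm just before the first step $\kappa\ge Tn^{2/3}$ that starts with an empty stack, taking $\kappa=n$ if there is none. The unseen vertices make up the $T$-late components, and no pair of them has been examined. Given the history, they span a copy of $B(n-\kappa,m-R_\kappa,p)$. For large $n$,
\[
\rho:=(n-\kappa)(m-R_\kappa)p^2\le nmp^2(1-Tn^{-1/3})\le1-\tfrac12Tn^{-1/3}.
\]
In this graph, the expected number of paths with $2\ell$ edges from a given vertex is at most $\rho^\ell$. So the component of that vertex contains on average at most $\sum_{\ell\ge0}\rho^\ell\le2n^{1/3}/T$ vertices on the same side. Summing over the vertex gives
\[
\EE\sum_{C\ T\text{-late}}\#(C\cap\cV)^2\le\frac{2n^{4/3}}{T},\qquad
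\EE\sum_{C\ T\text{-late}}\#(C\cap\cU)^2\le\frac{2mn^{1/3}}{T}=\frac{2\nu_n^2}{T}.
\]
Markov's inequality concludes the proof.
\end{proof}

Since $P_n$ is independent of the exploration, \eqref{eq:poisson} holds jointly with Proposition~\ref{prop:exploration}. By Skorokhod's representation theorem, we assume from now on that both convergences are almost sure.

Consider a sequence of components explored during the steps $a^n\le k<b^n$, with $n^{-2/3}a^n$ bounded. The running minimum of $S$ is constant on these steps, and $\cI_t\to-\infty$. Hence $n^{-2/3}b^n$ is bounded too. Such a component has $b^n-a^n$ individuals and $R_{b^n}-R_{a^n}$ communities. It follows that
\begin{equation}
\label{eq:flat}
\parbox{0.85\textwidth}{along any subsequence on which $n^{-2/3}(a^n,b^n)\to(a,b)$, the function $\cI$ is constant on $[a,b]$ and the mass of the component tends to $b-a$.}
\end{equation}
Let $C_{n,i}$ be the component being explored at step $\lf n^{2/3}(a_i+b_i)/2\rf$.

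\begin{lem}
\label{lem:ghp}
Almost surely, for each $i$, the rescaled interval of steps of $C_{n,i}$ converges to $[a_i,b_i]$, and $C_{n,i}^{\cX}\to\cC_i$ in the GHP topology.
\end{lem}

\begin{proof}
Let $a^n\le k<b^n$ be the steps of $C_{n,i}$. We have $\cZ>0$ on $(a_i,b_i)$, whereas $Z_k=0$ at every root. So every limit point of the rescaled intervals contains $(a_i,b_i)$. By~\eqref{eq:flat} and (P1), it equals $[a_i,b_i]$. In particular, the mass of $C_{n,i}$ tends to $\zeta_i$.

\emph{A parametrisation.} List the vertices of $C_{n,i}\cap\cX$ in the order in which they are popped or opened. Cut $[a_i,b_i]$ into that many intervals of equal length, and let $\pi_n$ map the $j$-th interval to the $j$-th vertex. Then $\pi_n$ is onto, and it sends Lebesgue measure to $1+o(1)$ times the measure of $C_{n,i}^{\cX}$.

The vertex $\pi_n(t)$ is equal, or adjacent in $F$, to some $v_k$ with $n^{-2/3}k=t+o(1)$, uniformly in $t$. For $\cX=\cU$, this uses the convergence of $R$. By~\eqref{eq:treedist} and the convergence of $H$,
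\begin{equation}
\label{eq:cvtree}
\tfrac12n^{-1/3}d_F\big(\pi_n(s),\pi_n(t)\big)\longrightarrow d_{\cH}(s,t)\qquad\text{uniformly on }[a_i,b_i]^2 .
\end{equation}

\emph{The surplus edges.} The communities of $C_{n,i}$ have numbers $R_{a^n}<r\le R_{b^n}$. When the $r$-th is opened, the stack has size $n^{1/3}(\cZ_{r/\nu_n}+o(1))$, uniformly in this range. Recall that $P_n\to\cP$ and that $\cP$ has no atom on the boundary of $A_i$. By~\eqref{eq:surplus}, for large $n$ the surplus edges of $C_{n,i}$ are in bijection with the atoms $(x,y)$ of $\cP$ in $A_i$. Their indices satisfy $(r/\nu_n,\,l/n^{1/3})\to(x,y)$.

Consider one of these edges. Its community is opened at a step $k$ with $n^{-2/3}k\to x$. Its individual occupies position $l$ of the stack, so it is $v_{k'}$ with
\[
k'=\min\{j>k:Z_j<l\},\qquad Z_{k'}=l-1 .
\]
Any limit point $x''$ of $n^{-2/3}k'$ therefore satisfies $\cZ_{x''}=y=\min_{[x,x'']}\cZ$, which gives $d_{\cH}(x',x'')=0$. By~\eqref{eq:treedist}, the endpoints of the edge are within $d_F$-distance $o(n^{1/3})$ of $\pi_n(x)$ and $\pi_n(x')$.

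\emph{The distances.} A geodesic in $C_{n,i}$ alternates between paths of $F$ and distinct surplus edges. So $d_B$ is a minimum over the same finite set of patterns as in~\eqref{eq:D}, with each surplus edge used adding $1$ to the length. By~\eqref{eq:cvtree} and the previous paragraph, there are $\varepsilon_n>0$ tending to $0$ such that
\[
\sup_{s,t\in[a_i,b_i]}\Big|\tfrac12n^{-1/3}d_B\big(\pi_n(s),\pi_n(t)\big)-D_i(s,t)\Big|\le\varepsilon_n .
\]
Extend the two metrics to the disjoint union of $C_{n,i}^{\cX}$ and $\cC_i$, placing a vertex $w$ and the class of $s$ at distance
\[
\inf_{t\in[a_i,b_i]}\Big\{\tfrac12n^{-1/3}d_B\big(w,\pi_n(t)\big)+\varepsilon_n+D_i(t,s)\Big\}.
\]
Then $\pi_n(t)$ is within $\varepsilon_n$ of the class of $t$, for every $t$. The Hausdorff distance between the two spaces is thus at most $\varepsilon_n$, and so is the Prokhorov distance between the two images of Lebesgue measure. The factor $1+o(1)$ in the measure of $C_{n,i}^{\cX}$ costs a further $o(1)$.
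\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $K\ge1$. Let $E_n$ be the event that $C_{n,1},\dots,C_{n,K}$ have strictly decreasing masses, all larger than the mass of any other component. By Lemma~\ref{lem:ghp}, it is enough to show that $\PP(E_n)\to1$.

Fix $T>4|\lambda|$ and $\delta>0$. Let $\mu_n$ be the largest mass of a component that is neither $T$-late nor one of $C_{n,1},\dots,C_{n,K}$. We claim that $\limsup\mu_n\le\zeta_{K+1}$ almost surely. Otherwise, by~\eqref{eq:flat}, a subsequence of such components has rescaled intervals converging to an interval of length greater than $\zeta_{K+1}$ on which $\cI$ is constant. By (P1) and (P2), this interval lies in $[a_i,b_i]$ for some $i\le K$. For large $n$, these components then share a step with $C_{n,i}$, which is a contradiction.

The masses of $C_{n,1},\dots,C_{n,K}$ converge to $\zeta_1>\dots>\zeta_K$, and $\zeta_K>\zeta_{K+1}$. Together with the claim and Lemma~\ref{lem:late}, this yields
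\[
\limsup_{n\to\infty}\PP(E_n^c)\le\PP(\zeta_K\le\delta)+\frac{2}{T\delta^2}.
\]
Let $T\to\infty$ and then $\delta\to0$.
\end{proof}

\appendix
\section{A martingale central limit theorem and a Chernoff bound}
\label{app}

The following is a special case of~\cite[Chapter 7, Theorem 1.4]{EK}. The moment assumption implies the conditions on jumps required there.

\begin{thm}
\label{thm:clt}
For each $n$, let $(M^n_k)_{k\ge0}$ be a martingale started at $0$. Suppose that the conditional fourth moments of the increments are bounded by a constant independent of $n$ and $k$. Suppose also that, for every $t>0$,
\[
n^{-2/3}\sum_{k<tn^{2/3}}\EE_k\big[(M^n_{k+1}-M^n_k)^2\big]\longrightarrow\sigma^2t\quad\text{in probability},
\]
where $\EE_k$ is conditional expectation given the past at time $k$. Then $(n^{-1/3}M^n_{\lf tn^{2/3}\rf})_{t\ge0}\Rightarrow\sigma W$ for the topology of uniform convergence on compact sets.
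\end{thm}

If $Y$ is a finite sum of independent random variables with values in $[0,1]$, and $0<\delta<1$, then
\begin{equation}
\label{eq:chernoff}
\PP\big(|Y-\EE Y|>\delta\,\EE Y\big)\le2\exp\big(-\delta^2\,\EE Y/3\big).
\end{equation}
This is the usual multiplicative form of~\cite[Theorem 1]{Hoe}.

\end{document}
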